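\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\Ac{{\mathcal A}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Tc{{\mathcal T}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Tor{{\mathbf T}}
\newcommand\id{{\operatorname{id}}}
\newcommand\vt{\mathbin{\overline\otimes}}

\begin{document}

\title{Tail algebras from the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dykema and K\"ostler that every countably generated von Neumann algebra, with a prescribed faithful normal state, is the tail algebra of a quantum exchangeable sequence.
It uses neither amalgamated free products nor free cumulants.
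We also shorten the proof of their criterion for the tail algebra to be central.
\end{abstract}

\maketitle

\section{Introduction}

By de Finetti's theorem, an infinite sequence of random variables whose law is unchanged by permutations becomes independent and identically distributed once one conditions on its tail $\sigma$-algebra.
K\"ostler and Speicher~\cite{KSp09} found the counterpart in free probability, in which Wang's quantum permutations~\cite{W98} take the place of permutations, and freeness over the tail algebra takes the place of conditional independence.

Dykema and K\"ostler~\cite{DK} then showed that every countably generated von Neumann algebra $\Nc$ occurs as such a tail algebra.
They build an infinite free product with amalgamation over $\Nc$.
Quantum exchangeability comes from Prop.~3.1 of~\cite{KSp09}, whose proof uses operator-valued free cumulants.
The tail algebra is found by ergodic averaging in the free product Hilbert space, and a further lemma recovers generators of $\Nc$ from $\Nc$-valued moments.

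This note contains simpler proofs of two of their results.
\begin{itemize}
\item[$\diamond$] Their main theorem, just described (see Theorem~\ref{thm:main}).
We work in the tensor product of $\Nc$ with a free group factor.
Quantum exchangeability becomes a remark about reduced words, and generators of $\Nc$ are read off from spectral projections.
Only textbook facts about von Neumann algebras are used.
\item[$\diamond$] Their characterization of central tail algebras by free product states (see Proposition~\ref{prop:central}).
This part is independent of the first, and one of its implications quotes the theorem of K\"ostler and Speicher.
\end{itemize}

Several ideas are borrowed.
The operator $a$ in the proof of Theorem~\ref{thm:main} is, up to constants, the one in Lemma~3.2 of~\cite{DK}, so the simplification lies in the model and the verification.
Intersecting Hilbert subspaces to bound the tail algebra is also done in~\cite{DK}, and weak limits of shifted elements are used in~\cite{K10} and~\cite{KSp09}.
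The homomorphism in Lemma~\ref{lem:words} is an instance of the coaction on free products in \S4 of Curran's paper~\cite{C09}.
The proofs of invariance of the state in \cite{KSp09}, \cite{C09} and~\cite{DKW} go through cumulants; the direct argument given here for the free group may be known to experts.

\section{Preliminaries}

A {\em W$^*$-probability space} $(\Mcal,\phi)$ is a von Neumann algebra with a faithful normal state.
The {\em tail algebra} of a sequence $(x_i)_{i\ge1}$ in $\Mcal$ is
\[
\Tc=\bigcap_{s\ge1}W^*(\{x_i\mid i\ge s\}).
\]
Let $A_s(k)$ be the universal C$^*$-algebra generated by projections $u_{ij}$, $1\le i,j\le k$, such that each row and each column of $(u_{ij})$ consists of mutually orthogonal projections with sum $1$.
For $i,j\in\{1,\ldots,k\}^n$ put $U_{ij}=u_{i_1j_1}\cdots u_{i_nj_n}$.
Following~\cite{KSp09}, a sequence of self-adjoint elements is {\em quantum exchangeable} if
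\[
\sum_{j}U_{ij}\,\phi(x_{j_1}\cdots x_{j_n})=\phi(x_{i_1}\cdots x_{i_n})1
\]
for all $k,n\ge1$ and $i\in\{1,\ldots,k\}^n$, the sum being over $j\in\{1,\ldots,k\}^n$.

Let $G$ be the free group on $g_1,g_2,\ldots$.
It acts on $\ell^2(G)$ by left translation and generates the von Neumann algebra $L(G)$.
The vector $\delta_e$ defines a faithful normal trace $\tau$ on $L(G)$, with $\tau(g)=0$ for $g\ne e$.
In particular, the spectral distribution of each $g_i$ is Haar measure on the circle $\Tor$.
Thus $f\mapsto f(g_i)$ is a normal $*$-homomorphism from $L^\infty(\Tor)$ to $L(G)$, and $\tau(f(g_i))=\int f$.

Given a W$^*$-probability space $(\Nc,\phi)$, represent $\Nc$ on its GNS space $\Hc$, with cyclic and separating vector $\xi$, and put
\[
\Mcal=\Nc\vt L(G),\qquad\phi_\Mcal=\phi\otimes\tau,\qquad\Ac=\Nc\vt L^\infty(\Tor).
\]
The vector $\Omega=\xi\otimes\delta_e$ implements $\phi_\Mcal$.
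It is cyclic for $\Nc'\vt L(G)'\subseteq\Mcal'$, so it is separating for $\Mcal$ and $\phi_\Mcal$ is faithful.
Let $\pi_i:\Ac\to\Mcal$ be the normal $*$-homomorphism with $\pi_i(b\otimes f)=b\otimes f(g_i)$.

\section{Construction of tail algebras}

We begin with the only computation that involves quantum permutations.

\begin{lemma}\label{lem:words}
For all $i\in\{1,\ldots,k\}^n$ and $m_1,\ldots,m_n\in\Ints$,
\begin{equation}\label{eq:words}
\sum_jU_{ij}\,\tau(g_{j_1}^{m_1}\cdots g_{j_n}^{m_n})=\tau(g_{i_1}^{m_1}\cdots g_{i_n}^{m_n})1.
\end{equation}
\end{lemma}
\begin{proof}
Each row of $(u_{pq})$ is a partition of unity, so $v_p=\sum_qu_{pq}\otimes g_q$ is a unitary in $A_s(k)\otimes L(G)$ and
\[
v_p^m=\sum_qu_{pq}\otimes g_q^m\qquad(m\in\Ints).
\]
Let $\rho$ be the homomorphism of the free group $\langle g_1,\ldots,g_k\rangle$ that sends $g_p$ to $v_p$.
Then~\eqref{eq:words} says that $(\id\otimes\tau)(\rho(w))=\tau(w)1$ for $w=g_{i_1}^{m_1}\cdots g_{i_n}^{m_n}$.
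This depends only on the group element $w$, and it is clear if $w=e$.
We may therefore assume that the word is nonempty and reduced, that is, $m_r\ne0$ and $i_r\ne i_{r+1}$ for all $r$.

The right side of~\eqref{eq:words} is now $0$, and so is every term on the left.
Indeed, if $j_r=j_{r+1}$ for some $r$, then $U_{ij}=0$, because two different entries of one column stand next to each other in it.
Otherwise $g_{j_1}^{m_1}\cdots g_{j_n}^{m_n}$ is reduced, and its trace is $0$.
\end{proof}

\begin{prop}\label{prop:model}
Let $a\in\Ac$ be self-adjoint and let $x_i=\pi_i(a)$.
Then $(x_i)_{i\ge1}$ is quantum exchangeable in $(\Mcal,\phi_\Mcal)$, and its tail algebra $\Tc$ is contained in $\Nc\otimes1$.
\end{prop}
\begin{proof}
Quantum exchangeability is the case $a_1=\cdots=a_n=a$ of the identity
\[
\sum_jU_{ij}\,\phi_\Mcal\big(\pi_{j_1}(a_1)\cdots\pi_{j_n}(a_n)\big)
=\phi_\Mcal\big(\pi_{i_1}(a_1)\cdots\pi_{i_n}(a_n)\big)1,
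\]
which we claim holds for all $a_1,\ldots,a_n\in\Ac$.
The sum is finite, and each scalar coefficient is linear and $\sigma$-weakly continuous in each $a_r$ separately.
The elements $b\otimes z^m$, with $b\in\Nc$ and $m\in\Ints$, span a $\sigma$-weakly dense subspace of $\Ac$.
Treating one variable at a time, we may thus assume $a_r=b_r\otimes z^{m_r}$ for all $r$.
The identity is then~\eqref{eq:words} multiplied by $\phi(b_1\cdots b_n)$.

Now let $y\in\Tc$, and let $G_s=\langle g_i\mid i\ge s\rangle$.
The subspace $\Hc\otimes\ell^2(G_s)$ contains $\Omega$.
It is invariant under $\Nc\otimes1$ and $1\otimes G_s$, hence under the von Neumann algebra they generate, which contains $y$.
Since $\bigcap_sG_s=\{e\}$, the vector $y\Omega$ lies in $\Hc\otimes\delta_e$, the range of the isometry $V:\eta\mapsto\eta\otimes\delta_e$.
The operator $b=V^*yV=(\id\otimes\tau)(y)$ belongs to $\Nc$, and
\[
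y\Omega=VV^*yV\xi=(b\otimes1)\Omega.
\]
As $\Omega$ is separating, $y=b\otimes1$.
\end{proof}

The following is Theorem~3.3 of~\cite{DK}.

\begin{thm}\label{thm:main}
Suppose that the von Neumann algebra $\Nc$ is countably generated and that $\phi$ is a faithful normal state on it.
Then the W$^*$-probability space $(\Mcal,\phi_\Mcal)$ contains a quantum exchangeable sequence of self-adjoint operators with tail algebra $\Nc\otimes1$, and $\phi_\Mcal(b\otimes1)=\phi(b)$ for all $b\in\Nc$.
\end{thm}
\begin{proof}
Choose projections $p_1,p_2,\ldots$ generating $\Nc$, with repetitions allowed.
For instance, take the spectral projections, for rational half-lines, of countably many self-adjoint generators.
Let $f_1,f_2,\ldots$ be the indicator functions of disjoint arcs of positive length in $\Tor$, and put
\[
a=\sum_{l\ge1}\frac1l\,p_l\otimes f_l,\qquad
x_i=\pi_i(a)=\sum_{l\ge1}\frac1l\,p_l\otimes f_l(g_i).
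\]
The projections in each sum are mutually orthogonal, so the sums converge in norm.
By Proposition~\ref{prop:model}, it remains only to show that $p_l\otimes1\in\Tc$ for every $l$.

Fix $l$ and let $c=\int f_l>0$.
Then $f_l(g_i)\to c1$ in the weak operator topology as $i\to\infty$.
Indeed, this sequence is bounded, its diagonal matrix entries are
\[
\langle f_l(g_i)\delta_h,\delta_h\rangle=\tau(h^{-1}f_l(g_i)h)=c,
\]
and for $h'\ne h$ the entry $\langle f_l(g_i)\delta_h,\delta_{h'}\rangle$ vanishes unless $h'h^{-1}$ is a power of $g_i$, which happens for at most one $i$.

Now $p_l\otimes f_l(g_i)$ is the spectral projection of $x_i$ for the point $1/l$, so it lies in $W^*(x_i)$.
Its weak limit $c\,p_l\otimes1$ therefore lies in $W^*(\{x_i\mid i\ge s\})$ for every $s$.
Hence $p_l\otimes1\in\Tc$.
\end{proof}

\section{Mixtures of free product states}

We recall the terminology of~\cite{DK}.
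A {\em free product state} on $\Cpx\langle X\rangle=\Cpx\langle X_1,X_2,\ldots\rangle$ is a unital linear functional $\psi$ for which the $X_i$ are free (see~\cite{VDN92}).
It is {\em equidistributed} if $\psi(X_i^m)$ does not depend on $i$.
A family of such states is {\em uniformly bounded} if there are constants $C_i$ with $|\psi(X_i^m)|\le C_i^m$ for all $i$, all $m$ and all $\psi$ in the family.

We need one implication of Theorem~1.1 of~\cite{KSp09}: if a quantum exchangeable sequence generates a W$^*$-probability space $(\Mcal,\phi)$, then there is a $\phi$-preserving conditional expectation $E$ onto its tail algebra, and the sequence is identically distributed and free with respect to $E$.

The next result is Proposition~4.7 of~\cite{DK}; see~\cite{DKW} for related results in the C$^*$-algebraic setting.
The ``if'' part follows the plan of~\cite{DK}.
For the ``only if'' part, a single moment identity replaces their construction of an auxiliary amalgamated free product.

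\begin{prop}\label{prop:central}
Let $(\Mcal,\phi)$ be any W$^*$-probability space generated by a quantum exchangeable sequence $(x_i)_{i\ge1}$ of self-adjoint elements, and let $\alpha:\Cpx\langle X\rangle\to\Mcal$ be the unital homomorphism with $\alpha(X_i)=x_i$.
Then $\phi\circ\alpha$ is a pointwise limit of convex combinations of uniformly bounded equidistributed free product states if and only if the tail algebra $\Tc$ is central in $\Mcal$.
\end{prop}
\begin{proof}
Suppose $\phi\circ\alpha$ is such a limit.
Let $P,Q$ be polynomials in $X_1,\ldots,X_{s-1}$ and let $R$ be a polynomial in $X_s,X_{s+1},\ldots$.
For every free product state $\psi$, freeness gives
\[
\psi(PRQ)=\psi(PQ)\psi(R)=\psi(PQR).
\]
The equality of the outer terms is linear in $\psi$, so it passes to $\phi\circ\alpha$.
Thus
\begin{equation}\label{eq:comm}
\phi\big(p(rq-qr)\big)=0
\end{equation}
for $p=\alpha(P)$, $q=\alpha(Q)$ and $r=\alpha(R)$.
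By normality, \eqref{eq:comm} extends to all $r\in W^*(\{x_i\mid i\ge s\})$.
As $s$ is arbitrary, it holds for all $r\in\Tc$ and all $p,q$ in the range of $\alpha$, and then, by normality again, for all $p\in\Mcal$.
Taking $p=(rq-qr)^*$ and using faithfulness, we get $rq=qr$.
So $\Tc$ is central.

Conversely, suppose $\Tc$ is central.
Let $\chi$ be a character of the commutative C$^*$-algebra $\Tc$, and put $\psi_\chi=\chi\circ E\circ\alpha$.
Then $\psi_\chi(X_i^m)$ is independent of $i$ and is at most $\|x_i\|^m$ in modulus.
To see that $\psi_\chi$ is a free product state, let $y_t$ be a polynomial in $x_{i_t}$ with $\chi(E(y_t))=0$ for $1\le t\le n$, where $i_t\ne i_{t+1}$.
Freeness with respect to $E$ gives
\[
\chi\circ E\big((y_1-E(y_1))\cdots(y_n-E(y_n))\big)=0.
\]
In the expansion of this product, every term except $y_1\cdots y_n$ has a central factor $E(y_t)$.
That factor can be taken out of $E$ and is annihilated by $\chi$.
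Hence $\chi(E(y_1\cdots y_n))=0$, as required.
Finally, by the Krein--Milman theorem the restriction of $\phi$ to $\Tc$ is a weak$^*$ limit of convex combinations of characters.
Since $\phi=\phi\circ E$, the corresponding convex combinations of the $\psi_\chi$ converge pointwise to $\phi\circ\alpha$.
\end{proof}

\end{document}
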